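\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf A Short Proof of Well-Posedness for Dissipative\\ Nonlinear Pseudo-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We give a short proof of the theorems of Chen, Wang, Wang and Wong on the Cauchy problem
$$
\partial_t u+A(x,D)u=F\big((\partial_x^\alpha u)_{|\alpha|\leq\kappa}\big),\quad u(0)=u_0,
$$
in the modulation spaces $M^s_{p,q}$ and in $H^s$. First, one kernel estimate and a Neumann series solve the linear problem for both of their symbol classes, and the local results follow by contraction. Secondly, small solutions are global by linearized stability, with no sign condition on $F$. We also correct the assertion of continuity at $t=0$ when $p$ or $q$ is infinite.\\

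{\bf MSC 2020:} 35S10, 42B35, 42B37, 35K55.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align}\label{PDE}
\partial_t u+A(x,D)u=F(u),\quad u(0)=u_0,
\end{align}
on $\mathbb R^d$. Here $A(x,D)f=(2\pi)^{-d}\int e^{{\rm i}x\cdot\xi}A(x,\xi)\widehat f(\xi)\,d\xi$, and $F(u)$ is a polynomial in the derivatives $\partial_x^\alpha u$, $|\alpha|\leq\kappa$, and their conjugates, whose monomials have degrees between $2$ and $K$. Chen, Wang, Wang and Wong \cite{CWWW} proved well-posedness for two classes of dissipative symbols of order $\sigma>0$ (their $\sigma_2$ and $M$, respectively).

\medskip
{\it Case I.} $A=a(x)+b(\xi)$ with $a\in C^N(\mathbb R^d)$, $b\in C^N(\mathbb R^d\setminus\{0\})$, and for some $\sigma_1>0$,
\begin{align*}
\Re a(x)&\gtrsim|x|^{\sigma_1}, & |\partial^\alpha a(x)|&\lesssim\langle x\rangle^{\sigma_1-|\alpha|}\quad(1\leq|\alpha|\leq N),\\
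\Re b(\xi)&\gtrsim|\xi|^{\sigma}, & |\partial^\alpha b(\xi)|&\lesssim|\xi|^{\sigma-|\alpha|}\quad(0\leq|\alpha|\leq N).
\end{align*}

{\it Case II.} $A\in C^N(\mathbb R^{2d})$, and for some $\varepsilon>0$ and all derivatives of order at most $N$,
$$
\Re A\gtrsim|\xi|^\sigma,\qquad|\partial_x^\alpha\partial_\xi^\beta A|\lesssim\langle\xi\rangle^{\sigma-|\beta|},\qquad|\partial_x^\alpha A|\lesssim\langle\xi\rangle^{\sigma-\varepsilon}\quad(\alpha\neq0).
$$
In Case II we set $\sigma_1=0$. As in \cite{CWWW}, $N$ is a sufficiently large integer; an admissible value is given in Section \ref{linear}.

We recall the function spaces. Fix a smooth $\varphi$ supported in $[-3/4,3/4]^d$ with $\sum_{n\in\mathbb Z^d}\varphi(\cdot-n)=1$, and let $\Box_n=\varphi(D-n)$ and $\Box_{m,n}=\varphi(x-m)\Box_n$. Feichtinger's modulation spaces \cite{Fe} and the solution spaces of \cite{CWWW} have the norms
$$
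\|f\|_{M^s_{p,q}}=\|\langle n\rangle^s\Box_nf\|_{\ell^q_nL^p_x},\qquad
\|u\|_{\mathscr L^\gamma(0,T;X^s_{r,p,q})}=\|\langle n\rangle^s\Box_{m,n}u\|_{\ell^q_n\ell^p_mL^\gamma_tL^r_x},
$$
where the rightmost norm is taken first. One has $M^s_{2,2}=H^s$.

A {\it solution} on $[0,T]$ with $u_0\in M^{s_0}_{p,q}$ is a bounded map $u:[0,T]\to M^{s_0}_{p,q}$ such that $u(t)=u_0+\int_0^t(F(u)-A(x,D)u)\,d\tau$ in $\mathscr S'$ for all $t$. Applying $\Box_{m,n}$ and using the integrating factor $e^{tA(m,n)}$ gives the localized integral system for which the results of \cite{CWWW} are stated. The two formulations are equivalent because $\sum\Box_{m,n}=I$.

The idea of \cite{CWWW}, which we keep, is to freeze the symbol in phase space and to take the time norm before the phase-space norms. There the remainder $A(x,D)-A(m,n)$ is estimated separately for $a(x)$, for $b(D)$ and in Case II, through multiple lattice sums split into regions (Lemmas 4.2--4.5, 8.1 and 8.2). The global theorem needs a second family of estimates on the half-line (Lemmas 7.2--7.5 and 8.3), followed by interpolation and a continuity argument. We know of no other proof. In related work, Nicola \cite{Ni} treats symbols of at most quadratic growth by means of the sharp G\aa rding inequality, and \cite{BMNTT,CCDKR,DKM} treat fractional powers of polynomial oscillators by global symbolic calculi. Those results do not contain the theorems below.

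Our proof differs in two ways. First, we do not cut the equation in physical space, but read it as an ordinary differential equation for $\Box_nu(t,x)$ at each point $(x,n)$. The kernel of the remainder is then a single Fourier integral, which one integration by parts argument bounds in both cases. Secondly, we use no space-time estimates on the half-line. The linear flow is smoothing and decays in $L^2$, so at some fixed time it is a strict contraction of $H^{s_0}$, and this suffices for small data.

The tools are classical. Lemma \ref{kernel} is a form of the almost diagonalization by wave packets of Rochberg--Tachizawa \cite{RT} and Gr\"ochenig \cite{Gr}. Kato, Kobayashi and Ito \cite{KKI} use a similar reduction for Schr\"odinger equations. For linearized stability see \cite{He}. Sections \ref{norms} and \ref{products} condense arguments of \cite[Sections 2, 3 and 5]{CWWW}. No result of these works is assumed.

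We call $(p,q)$ an {\it endpoint} if $q=\infty$, or if $p=\infty$ in Case I. Away from the endpoints, $C_*([0,T];M^s_{p,q})$ means $C([0,T];M^s_{p,q})$. At an endpoint it denotes the bounded maps that are norm continuous on $(0,T]$ and continuous in $\mathscr S'$ at $t=0$. The main result contains \cite[Theorems 1.4 and 1.7]{CWWW}.

\begin{thm}\label{main}
Let $1\leq p,q,r\leq\infty$, and let $A$ be as in Case I or Case II.
\begin{itemize}
\item[\rm(i)] Let $0\leq\kappa<\sigma$, $\gamma>\max\big(K,\frac{\sigma(K-1)}{\sigma-\kappa}\big)$ and $s_0>\kappa+d/q'-\sigma/\gamma$. For each $u_0\in M^{s_0}_{p,q}$ there is $T>0$ such that \eqref{PDE} has a unique solution in
\begin{align}\label{class}
C_*([0,T];M^{s_0}_{p,q})\cap\mathscr L^\gamma(0,T;X^{s_0+\sigma/\gamma}_{r,p,q}).
\end{align}
\item[\rm(ii)] Let $\kappa=\sigma$ and $s_0>\sigma+d/q'$. The same holds with $\gamma=\infty$ for all sufficiently small $u_0\in M^{s_0}_{p,q}$.
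\item[\rm(iii)] Let $0\leq\kappa\leq\sigma$ and $s_0>\kappa+d/2$. Assume $a(0)>0$ in Case I, and $\Re(A(x,D)f,f)\gtrsim\|f\|_2^2$ for $f\in\mathscr S$ in Case II. For all sufficiently small $u_0\in H^{s_0}$, \eqref{PDE} has a unique solution in $C([0,\infty);H^{s_0})\cap L^2(0,\infty;H^{s_0+\sigma/2})$.
\end{itemize}
\end{thm}

The same estimates give \cite[Theorem 1.5]{CWWW} on power nonlinearities.

\begin{thm}\label{power}
Let $1\leq p,q,r\leq\infty$, let $A$ be as in Case I, and let $F(u)=\sum_i\lambda_i|u|^{k_i-1}u$ with odd $k_i\geq3$ and $K=\max k_i$. For $\sigma>d/q$ put $\gamma(q,K)=\max\big(K,\frac{K-1}{1-d/(q\sigma)}\big)$.
\begin{itemize}
\item[\rm(i)] If $\sigma\leq d/q$, $s_0\geq0$, $s_0>d/q'-\sigma/(K-1)$ and $\gamma>K$, the conclusion of Theorem \ref{main}(i) holds.
\item[\rm(ii)] It also holds if $\sigma>d/q$, $\gamma>\gamma(q,K)$, and $s=s_0+\sigma/\gamma$ satisfies $s\geq0$ and $s>\frac d{q'}-\frac d{q(K-1)}$.
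\item[\rm(iii)] Let $K<1+2\sigma/d$ and $\Re\lambda_i\leq0$ for all $i$. There is $\gamma>\gamma(2,K)$ such that for each $u_0\in L^2$, \eqref{PDE} has a unique solution in $C([0,\infty);L^2)\cap\mathscr L^\gamma_{\rm loc}(0,\infty;X^{\sigma/\gamma}_{2,2,2})$.
\end{itemize}
\end{thm}

\begin{rem}\rm
These statements differ from those of \cite{CWWW} in two respects.
\begin{itemize}
\item[(i)] Some hypotheses are removed: the condition $\gamma>\sigma_1$ at negative regularity, the condition $\Re(F(u),u)\leq0$ in Theorem \ref{main}(iii), and the largeness of $\gamma$ in Theorem \ref{power}(i).
\item[(ii)] In \cite{CWWW} the class \eqref{class} is written with $C$ for all $p,q$. At the endpoints this is false, since norm continuity at $t=0$ can fail. The Appendix gives counterexamples, and proves that continuity at $t=0$ does hold when $u_0$ lies in the closure of $\mathscr S$.
\end{itemize}
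\end{rem}

Throughout, $\langle x\rangle=(1+|x|^2)^{1/2}$, $q'$ is the conjugate exponent of $q$, and $\ell^q_s$ is $\ell^q(\mathbb Z^d)$ with the weight $\langle n\rangle^s$. We write $(\cdot,\cdot)$ for the complex inner product, $\check f$ for the inverse Fourier transform, and $Au$ for $A(x,D)u$.

Section \ref{norms} simplifies the norms and Section \ref{products} estimates products. The linear problem is solved in Section \ref{linear}. Sections \ref{local} and \ref{global} prove the local and the global results, except for continuity in time at the endpoints, which is left to the Appendix.

\section{Equivalent Norms}\label{norms}

Let $Z=\mathbb R^d\times\mathbb Z^d$, with the product of Lebesgue and counting measure, and put $Vu(x,n)=\Box_nu(x)$. Let $\mathcal E^{\gamma,s}$ be the Banach space of functions $U$ on $(0,T)\times Z$ with norm
$$
\|U\|_{\gamma,s}=\|\langle n\rangle^sU(t,x,n)\|_{\ell^q_nL^p_xL^\gamma_t}.
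$$
Let $E^{\gamma,s}$ consist of the $u:(0,T)\to\mathscr S'$ with $\|u\|_{\gamma,s}:=\|Vu\|_{\gamma,s}<\infty$. If $p=q=2$, then $E^{2,s}=L^2_tH^s$, and $E^{\gamma,s}\subset L^\gamma_tH^s$ for $\gamma\geq2$. Fix $\psi\in C_c^\infty$ equal to $1$ on the support of $\varphi$, so that $\Box_n=\psi(D-n)\Box_n$.

\begin{lem}\label{equiv}
For $1\leq p,q,r,\gamma\leq\infty$ we have $\mathscr L^\gamma(0,T;X^s_{r,p,q})=E^{\gamma,s}$ with equivalent norms, and $\|\Box_nu\|_{L^\infty_xL^\gamma_t}\lesssim\|\Box_nu\|_{L^p_xL^\gamma_t}$. The constants do not depend on $T$ or $n$.
\end{lem}
{\bf Proof.} Fix $n$, and put $v=\Box_nu$, $Q_m=m+[-1,1]^d$,
$$
\alpha_m=\|\Box_{m,n}u\|_{L^\gamma_tL^1_x},\qquad\alpha_m^*=\|v\|_{L^\gamma_tL^\infty_x(Q_m)}.
$$
By the inequalities of H\"older and Minkowski, both $\|\Box_{m,n}u\|_{L^\gamma_tL^r_x}$ and $\|v\|_{L^p_x(Q_m)L^\gamma_t}$ lie between constant multiples of $\alpha_m$ and $\alpha^*_m$. From $|v|\leq|\check\psi|*|v|$ we get $\alpha_m^*\lesssim\sum_j\langle m-j\rangle^{-d-1}\alpha_j$. Hence all four sequences have equivalent $\ell^p_m$ norms. Finally, $\|v\|_{L^\infty_xL^\gamma_t}\leq\sup_m\alpha_m^*\leq\|\alpha^*\|_{\ell^p}$. $\hfill\Box$

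\section{Multi-linear Estimates}\label{products}

\begin{lem}\label{product}
Let $2\leq k\leq K\leq\gamma\leq\infty$, $0\leq\rho\leq d/q$, $s\geq0$ and $s>d/q'-\rho/(K-1)$. Then
$$
\|u_1\cdots u_k\|_{\gamma/k,\,s-\rho}\lesssim\prod_{i=1}^k\|u_i\|_{\gamma,s},
$$
and any factor on the left may be conjugated.
\end{lem}
{\bf Proof.} Put $\alpha_i(n)=\|\Box_nu_i\|_{L^p_xL^\gamma_t}$ and $\alpha(n)=\|\Box_n(u_1\cdots u_k)\|_{L^p_xL^{\gamma/k}_t}$, and expand each factor as $\sum_n\Box_nu_i$. The spectrum of $\prod\Box_{n_i}u_i$ lies within a bounded distance of $\sum n_i$, and the kernels of the $\Box_n$ are bounded in $L^1$. So H\"older's inequality and Lemma \ref{equiv} give
$$
\alpha(n)\lesssim\sum_{|j|\leq C}(\alpha_1*\cdots*\alpha_k)(n+j).
$$
Conjugating $u_i$ only replaces $\alpha_i(n)$ by $\alpha_i(-n)$ here.

If $\rho=0$, let $\nu=0$. Otherwise choose $0\leq\nu<\rho/(d(K-1))$ with $s>d/q'-d\nu$. Define $q_1,q_2\in[1,\infty]$ by $1/q_1=1/q-(k-1)\nu$ and $1/q_2=1-\nu$. Since $\langle\sum n_i\rangle^s\lesssim\sum\langle n_i\rangle^s$, Young's inequality yields
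\begin{align}\label{young}
\|\alpha\|_{\ell^{q_1}_s}\lesssim\sum_i\|\alpha_i\|_{\ell^q_s}\prod_{j\neq i}\|\alpha_j\|_{\ell^{q_2}}.
\end{align}
By the choice of $\nu$, H\"older's inequality gives $\ell^q_s\subset\ell^{q_2}$ and $\ell^{q_1}_s\subset\ell^q_{s-\rho}$. The estimate follows.

It remains to see that the expansion represents the pointwise product. We have $\ell^q_s\subset\ell^{K'}$, because $q>K'$ implies $s>d/q'-d/K$. If $\vartheta\in\mathscr S$ has compact spectrum, interpolation between Plancherel's theorem and the triangle inequality gives
$$
\Big\|\sum_n\vartheta\,\Box_nu_i\Big\|_{L^K_{t,x}}\lesssim\|\vartheta\,\Box_nu_i\|_{\ell^{K'}_nL^K_{t,x}}\leq C_T\|\alpha_i\|_{\ell^{K'}},
$$
and likewise for the tails. Thus each $\sum_n\Box_nu_i$ converges in $L^K_{\rm loc}$. $\hfill\Box$\\

The kernel of $\partial_x^\alpha\psi(D-n)$ has $L^1$ norm $O(\langle n\rangle^{|\alpha|})$, so $\partial_x^\alpha$ maps $E^{\gamma,s}$ to $E^{\gamma,s-|\alpha|}$. Suppose that $T\leq1$ and that the hypotheses of Lemma \ref{product} hold with $s-\kappa$ in place of $s$. Then, for $\|u\|_{\gamma,s},\|v\|_{\gamma,s}\leq R$,
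\begin{align}\label{nonlinear}
\|F(u)-F(v)\|_{\gamma/K,\,s-\kappa-\rho}\lesssim(R+R^{K-1})\|u-v\|_{\gamma,s}.
\end{align}

\section{Linear Estimates}\label{linear}

We first remove the singularity of $b$ at the origin. Fix $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Put $b_0=\chi b$ in Case I and $b_0=0$ in Case II. Then $\check b_0\in L^1$. Indeed, in Case I, $b_0$ is the sum over $j\leq0$ of dilates of $(\chi(\xi)-\chi(2\xi))b(2^j\xi)$, and these functions are supported in a fixed annulus and have $C^{d+1}$ norm $O(2^{j\sigma})$. Set
$$
B=A-b_0(\xi),\qquad\Lambda(x,\xi)=\langle x\rangle^{\sigma_1}+\langle\xi\rangle^\sigma,\qquad\mu=\max(\sigma_1,\sigma).
$$
In both cases there is $\theta\in(0,1)$ such that
\begin{align}\label{symbol}
|B|\lesssim\Lambda\lesssim1+\Re B,\qquad|\partial^\alpha_{x,\xi}B|\lesssim\Lambda^\theta\quad(1\leq|\alpha|\leq N),
\end{align}
and $\Lambda(z+w)\lesssim\Lambda(z)\langle w\rangle^\mu$. For $g\in\mathscr S$ and $z=(x,n)\in Z$, write $g_z(y)=e^{{\rm i}n\cdot(y-x)}g(y-x)$.

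\begin{lem}\label{kernel}
Let $L=N-\mu-d-2\geq0$. There is a function $h(x,n)=\omega(x)\langle n\rangle^{-L}$, with $\omega\in L^1\cap L^\infty$, such that for $g,\phi\in\mathscr S$, $z,w\in Z$ and $\zeta\in\{z,w\}$,
$$
|(g_w,\phi_z)|\lesssim h(z-w),\qquad|(Ag_w,\phi_z)-B(\zeta)(g_w,\phi_z)|\lesssim\Lambda(z)^\theta h(z-w).
$$
The constants are controlled by Schwartz seminorms of $g$ and $\phi$.
\end{lem}
{\bf Proof.} Let $z=(x,n)$ and $w=(y,m)$. For a symbol $Q$ of polynomial growth, a change of variables gives
$$
|(Q(x,D)g_w,\phi_z)|=\Big|\iint e^{{\rm i}(x-y)\cdot\eta-{\rm i}(n-m)\cdot v}\,Q(x+v,m+\eta)\,\Phi(v,\eta)\,dv\,d\eta\Big|,
$$
where $\Phi=(2\pi)^{-d}e^{{\rm i}v\cdot\eta}\,\widehat g(\eta)\overline{\phi(v)}$ is a fixed Schwartz function.

Take $Q=B-B(\zeta)$. The points $\zeta$ and $(x+v,m+\eta)$ lie within $|z-w|+|(v,\eta)|$ of $z$. So \eqref{symbol}, together with the mean value theorem when $\alpha=0$, gives
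$$
|\partial^\alpha Q(x+v,m+\eta)|\lesssim\Lambda(z)^\theta\langle z-w\rangle^{\mu+1}\langle(v,\eta)\rangle^{\mu+1},\qquad|\alpha|\leq N.
$$
Integrating by parts $N$ times, we bound the integral by $C\Lambda(z)^\theta\langle z-w\rangle^{-L-d-1}$. In the same way, $Q=1$ gives $|(g_w,\phi_z)|\lesssim\langle z-w\rangle^{-N}$.

The remaining term is $b_0(D)g_w=\int\check b_0(v)\,g_{(y+v,m)}\,dv$, to which the last bound applies. Hence we may take $\omega=\langle\cdot\rangle^{-d-1}+|\check b_0|*\langle\cdot\rangle^{-d-1}$. $\hfill\Box$\\

By Minkowski's inequality, convolution with $h$ on $Z$ is bounded on $\mathcal E^{\gamma,s}$ for all $p,q,\gamma$ when $|s|<L-d$. We only use $|s|\leq|s_0|+\sigma$, so $N>2d+2+\mu+|s_0|+\sigma$ suffices. (In Case I one can take $L=N$: treat $a$ and $b-b_0$ separately, and integrate by parts further in the variable on which $Q$ does not depend.)

From now on let $\widehat g=\psi$ and $\widehat\phi=\overline\varphi$. Then $Vu(z)=(u,\phi_z)$, and the operator
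$$
WU=\sum_n\psi(D-n)U(\cdot,n)=\int_ZU(w)g_w\,dw
$$
satisfies $WV=I$ on $\mathscr S'$. By Lemma \ref{kernel}, $VW$ is a bounded projection of $\mathcal E^{\gamma,s}$ onto $VE^{\gamma,s}$. Thus $W:\mathcal E^{\gamma,s}\to E^{\gamma,s}$ is bounded and $E^{\gamma,s}$ is complete.

For $u\in\mathscr S$ we have $Au=\int_ZVu(w)Ag_w\,dw$. By Lemma \ref{kernel} with $z=0$ and an arbitrary test function, this integral converges in $\mathscr S'$ for every $u\in M^s_{p,q}$. It gives the usual extension of $A$, the one that is continuous along sequences bounded in $M^s_{p,q}$ and convergent in $\mathscr S'$. By Fubini's theorem, $AWU=\int_ZU(w)Ag_w\,dw$ for $U\in\ell^q_sL^p$.

Let $\mathcal R_1$ and $\mathcal R_2$ be the integral operators on $Z$ with kernels $(Ag_w,\phi_z)-B(\zeta)(g_w,\phi_z)$, where $\zeta=z$ and $\zeta=w$ respectively. Writing $B$ for multiplication by $B(z)$, we have $VAW=BVW+\mathcal R_1=VWB+\mathcal R_2$. Composing with $V$ on the right, or with $W$ on the left, we obtain
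\begin{align}\label{intertwine}
VA=(B+\mathcal R_1)V,\qquad AW=W(B+\mathcal R_2),\qquad|\mathcal R_jU|\lesssim\Lambda^\theta\,(h*|U|).
\end{align}
The first identity will give uniqueness, and the second existence, for
\begin{align}\label{LPDE}
\partial_tu+Au=f,\qquad u(0)=u_0.
\end{align}

\begin{prop}\label{lin}
Let $1<\beta\leq\infty$, $0<T\leq T_1$, $u_0\in M^{s_0}_{p,q}$ and $f\in E^{\beta,s_0-\sigma/\beta'}$. Then \eqref{LPDE} has a unique solution on $[0,T]$. For $\beta\leq\gamma\leq\infty$ and $0\leq\delta\leq1/\beta'+1/\gamma$,
\begin{align}\label{estimate}
\|u\|_{\gamma,\,s_0+\sigma/\gamma}\leq C_{T_1}\big(\|u_0\|_{M^{s_0}_{p,q}}+T^\delta\|f\|_{\beta,\,s_0-\sigma/\beta'+\sigma\delta}\big).
\end{align}
If $(p,q)$ is not an endpoint, then $u\in C([0,T];M^{s_0}_{p,q})$.
\end{prop}
{\bf Proof.} Put $\mathscr AU(t,z)=\int_0^te^{-(t-\tau)B(z)}U(\tau,z)\,d\tau$. By \eqref{symbol},
\begin{align}\label{decay}
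|e^{-tB(z)}|\lesssim e^{-ct\Lambda(z)},\qquad0\leq t\leq T_1.
\end{align}
For $J\geq1$ we have $\Lambda^\theta\int_0^\infty e^{-t(J+c\Lambda)}dt\lesssim J^{\theta-1}$. So \eqref{intertwine} and Young's inequality in $t$ give
$$
\|e^{-Jt}\mathscr A\mathcal R_jU\|_{\gamma,s}\lesssim J^{\theta-1}\|e^{-Jt}U\|_{\gamma,s}.
$$
Fixing $J$ large, we see that the Neumann series inverts $I+\mathscr A\mathcal R_j$ on every $\mathcal E^{\gamma,s}$, uniformly in $T\leq T_1$.

{\it Uniqueness.} Let $u$ be a solution with $u_0=0$ and $f=0$. Since $M^{s_0}_{p,q}\subset M^{s_0}_{\infty,\infty}$, the function $Vu$ lies in the space $\mathcal E^{\infty,s_0}$ with $p=q=\infty$. By \eqref{intertwine}, $(I+\mathscr A\mathcal R_1)Vu=0$. Hence $u=0$.

{\it Existence.} Define
\begin{align}\label{formula}
u=WU,\qquad U=(I+\mathscr A\mathcal R_2)^{-1}\big(e^{-tB}Vu_0+\mathscr AVf\big).
\end{align}
For $0\leq\delta\leq1/\nu$, \eqref{decay} implies
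$$
\|e^{-tB(x,n)}\|_{L^\nu(0,T)}\lesssim\min(T,\langle n\rangle^{-\sigma})^{1/\nu}\leq T^\delta\langle n\rangle^{-\sigma/\nu+\sigma\delta}.
$$
For $e^{-tB}Vu_0$ we use this with $\nu=\gamma$ and $\delta=0$. For $\mathscr AVf$ we use it with $1/\nu=1/\beta'+1/\gamma$ and apply Young's inequality in $t$. This proves \eqref{estimate} for $U$, and hence for $u$. For almost every $z$, the function $U(\cdot,z)$ is absolutely continuous, and
$$
\partial_tU+(B+\mathcal R_2)U=Vf,\qquad U(0)=Vu_0.
$$
Integrate in $t$ and apply $W$. By \eqref{intertwine}, $u$ solves \eqref{LPDE}. It is bounded in $M^{s_0}_{p,q}$ by the case $\gamma=\infty$ of \eqref{estimate}.

{\it Continuity.} Each $Vu(\cdot,z)$ is continuous, and $\sup_t|Vu|\in\ell^q_{s_0}L^p$. If $p,q<\infty$, dominated convergence gives $u\in C([0,T];M^{s_0}_{p,q})$. In Case II with $p=\infty$ and $q<\infty$, the weight $\Lambda$ does not depend on $x$. So for fixed $n$ the derivative $\partial_tVu=Vf-(B+\mathcal R_1)Vu$ lies in $L^\infty_xL^\beta_t$. As $\beta>1$, we get $\Box_nu\in C([0,T];L^\infty)$, and we conclude by dominated convergence in $n$. $\hfill\Box$\\

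Let $S(t)u_0$ be the solution with $f=0$. By uniqueness, $S(t)$ is a semigroup. The function $tS(t)u_0$ solves \eqref{LPDE} with zero initial value and $f=S(t)u_0$. So two applications of \eqref{estimate} with $\beta=\gamma=\infty$ give
\begin{align}\label{smoothing}
t\,\|S(t)u_0\|_{M^{s+\sigma}_{p,q}}\lesssim\|u_0\|_{M^s_{p,q}},\qquad0<t\leq1.
\end{align}

\section{Local Well-Posedness}\label{local}

\begin{prop}\label{lwp}
Let $K<\gamma\leq\infty$, $0\leq\rho\leq d/q$ and $s=s_0+\sigma/\gamma$. Assume
$$
s\geq\kappa,\qquad s>\kappa+\frac d{q'}-\frac\rho{K-1},\qquad\delta:=1-\frac{\kappa+\rho}\sigma-\frac{K-1}\gamma>0.
$$
Then \eqref{PDE} has a unique solution in the class \eqref{class}, where $T$ depends only on an upper bound for $\|u_0\|_{M^{s_0}_{p,q}}$. It belongs to $E^{\gamma_1,s_0+\sigma/\gamma_1}$ for all $\gamma_1\geq\gamma/K$.
\end{prop}
{\bf Proof.} Let $\Gamma v$ be the solution of \eqref{LPDE} with $f=F(v)$. For $\beta=\gamma/K$ we have $s_0-\sigma/\beta'+\sigma\delta=s-\kappa-\rho$ and $\delta\leq1/\beta'+1/\gamma$. So for $T\leq1$ and $u,v$ in the ball of radius $R$ in $E^{\gamma,s}$, \eqref{estimate} and \eqref{nonlinear} give
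\begin{align}\label{contraction}
\|\Gamma0\|_{\gamma,s}\leq C\|u_0\|_{M^{s_0}_{p,q}},\qquad\|\Gamma u-\Gamma v\|_{\gamma,s}\leq CT^\delta(R+R^{K-1})\|u-v\|_{\gamma,s}.
\end{align}
Take $R\geq4C\|u_0\|_{M^{s_0}_{p,q}}$, and then $T$ with $CT^\delta(R+R^{K-1})\leq1/2$. Then $\Gamma$ is a contraction of the ball, and its fixed point satisfies $\|u\|_{\gamma,s}\leq R/2$. Any two solutions in $E^{\gamma,s}$ coincide, by \eqref{contraction} on successive short intervals. The remaining assertions follow from Lemma \ref{equiv} and Proposition \ref{lin}, and from the Appendix at the endpoints. $\hfill\Box$\\

{\bf Proof of (i) and (ii) of Theorem \ref{main}.} Part (i) is Proposition \ref{lwp} with $\rho=0$. In (ii), \eqref{contraction} holds with $\gamma=\infty$, $\rho=\delta=0$ and $T=1$. Small data therefore have a solution $u$ that is small in $E^{\infty,s_0}$.

Let $v\in E^{\infty,s_0}$ be another solution, not assumed small, with $v(t_0)=u(t_0)$. Fix $\eta\in(0,1]$ such that $s_1=s_0-\sigma\eta>\sigma+d/q'$. On $[t_0,t_0+\tau]$, \eqref{estimate} gives
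$$
\|u-v\|_{\infty,s_1}\lesssim\tau^\eta\|F(u)-F(v)\|_{\infty,s_0-\sigma}.
$$
So for some $\tau>0$ independent of $t_0$, both $u$ and $v$ are small in $E^{\infty,s_1}$ on this interval. By \eqref{contraction} at regularity $s_1$, they agree there. Hence $u=v$. $\hfill\Box$\\

{\bf Proof of (i) and (ii) of Theorem \ref{power}.} Apply Proposition \ref{lwp} with $\kappa=0$. In (i) take $\rho$ slightly smaller than $\sigma(1-(K-1)/\gamma)$, and in (ii) take $\rho=d/q$. $\hfill\Box$

\section{Global Well-Posedness}\label{global}

In Case I put $c_0=\inf\Re a\geq0$. In Case II assume that $\Re(Af,f)\geq c_0\|f\|_2^2$ on $\mathscr S$, and put $a=0$.

\begin{lem}\label{energy}
If $u\in C_tL^2\cap L^2_tH^{\sigma/2}$ solves \eqref{LPDE} with $f\in L^1_tL^2$, then
$$
\|u(t)\|_2^2+2c_0\int_0^t\|u\|_2^2\,d\tau\leq\|u_0\|_2^2+2\Re\int_0^t(f,u)\,d\tau.
$$
\end{lem}
{\bf Proof.} The operator $A'=A-a$ maps $H^{\sigma/2}$ to $H^{-\sigma/2}$; in Case II this follows from \eqref{intertwine}. Let $\chi_j=\chi(\cdot/j)$. Then $\chi_ju\in C_tL^2\cap L^2_tH^{\sigma/2}$ and $\partial_t(\chi_ju)\in L^1_tL^2+L^2_tH^{-\sigma/2}$. Mollification in $x$ therefore justifies
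$$
\|\chi_ju(t)\|_2^2-\|\chi_ju_0\|_2^2=2\Re\int_0^t(f-au-A'u,\chi_j^2u)\,d\tau.
$$
Bound $\Re a$ below by its infimum and let $j\to\infty$, so that $\chi_j^2u\to u$ in $L^2_tH^{\sigma/2}$. Finally use $\Re(A'u,u)\geq0$ in Case I, and $\Re(A'u,u)\geq c_0\|u\|_2^2$ in Case II. $\hfill\Box$

\subsection{Initial data in $L^2$}

{\bf Proof of (iii) of Theorem \ref{power}.} Since $\sigma>d(K-1)/2\geq d$, we have $\gamma(2,K)<2K$ and
$$
\frac\sigma{\gamma(2,K)}=\min\Big(\frac\sigma K,\frac{\sigma-d/2}{K-1}\Big)>\frac d2-\frac d{2(K-1)}.
$$
So Proposition \ref{lwp} applies with $p=q=2$, $s_0=0$, $\rho=d/2$ and some $\gamma\in(\gamma(2,K),2K)$. Taking $\gamma_1=2$ and $\gamma_1=K$, we find $u\in L^2_tH^{\sigma/2}\cap L^K_tH^{\sigma/K}$. The Sobolev embedding $H^{\sigma/K}\subset L^2\cap L^{2K}$ gives $F(u)\in L^1_tL^2$. As $\Re(F(u),u)\leq0$, Lemma \ref{energy} yields $\|u(t)\|_2\leq\|u_0\|_2$. The local solution thus extends indefinitely in steps of fixed length. $\hfill\Box$

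\subsection{Derivative nonlinearity}

{\bf Proof of (iii) of Theorem \ref{main}.} Now $c_0>0$; in Case I this follows from $a(0)>0$, continuity, and $\Re a\gtrsim|x|^{\sigma_1}$. By Proposition \ref{lin}, Lemma \ref{energy} applies to $S(t)u_0$. It shows first that $\|S(t)u_0\|_2$ is nonincreasing, and then that $(1+2c_0t)\|S(t)u_0\|_2^2\leq\|u_0\|_2^2$. By \eqref{smoothing}, $S(j)$ maps $L^2$ to $H^{s_0}$ for $j=\lceil s_0/\sigma\rceil$. Since $S(T)=S(j)S(T-j)$, we can fix $T$ such that
$$
\|S(T)\|_{H^{s_0}\to H^{s_0}}\leq1/4.
$$

Let $Y=C([0,T];H^{s_0})\cap L^2(0,T;H^{s_0+\sigma/2})$. Apply \eqref{young} to functions of $x$ alone, with $p=q=2$ and $\nu=0$. As $s_0-\kappa>d/2$, we get
$$
\|u_1\cdots u_k\|_{H^s}\lesssim\sum_i\|u_i\|_{H^s}\prod_{j\neq i}\|u_j\|_{H^{s_0-\kappa}},\qquad s\geq0.
$$
Taking $s=s_0+\sigma/2-\kappa\geq s_0-\sigma/2$, we obtain
\begin{align}\label{tame}
\|F(u)-F(v)\|_{L^2_tH^{s_0-\sigma/2}}\lesssim R\,\|u-v\|_Y\qquad\text{if }\|u\|_Y,\|v\|_Y\leq R\leq1.
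\end{align}
By \eqref{estimate} with $\beta=2$, $\delta=0$ and $\gamma=2,\infty$, the map $\Gamma$ is a contraction of a small ball of $Y$ when $u_0$ is small. Its fixed point satisfies $\|u\|_Y\lesssim\|u_0\|_{H^{s_0}}$ and
$$
\|u(T)\|_{H^{s_0}}\leq\|S(T)u_0\|_{H^{s_0}}+C\|u_0\|_{H^{s_0}}^2\leq\tfrac12\|u_0\|_{H^{s_0}}.
$$
We can therefore repeat the construction on each interval $[lT,(l+1)T]$, where the $Y$ norm is $O(2^{-l}\|u_0\|_{H^{s_0}})$. This gives a global solution in the stated class.

Let $v$ be another solution in that class, with $v(t_0)=u(t_0)$. As $\tau\to0$, the $Y$ norms of $u$ and $v$ on $[t_0,t_0+\tau]$ tend to the small number $\|u(t_0)\|_{H^{s_0}}$. By \eqref{estimate} and \eqref{tame}, $u=v$ on such an interval. By continuity, $u=v$ for all times. $\hfill\Box$

\section{Appendix}

Here we treat continuity in time at the endpoints. Let $u$ be the fixed point of $\Gamma$ constructed in Section \ref{local}, so that $\|u\|_{\gamma,s}\leq R/2$. By \eqref{estimate}, $\Gamma$ is also Lipschitz from bounded subsets of $E^{\gamma,s}$ to $E^{\infty,s_0}$.

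\begin{prop}
We have $u\in C((0,T];M^{s_0}_{p,q})$. If $u_0$ lies in the closure of $\mathscr S$ in $M^{s_0}_{p,q}$, then $u\in C([0,T];M^{s_0}_{p,q})$.
\end{prop}
{\bf Proof.} We dilate time, following Angenent \cite{An}. For $1/2\leq\eta\leq1$, the function $u_\eta(t)=u(\eta t)$ solves \eqref{PDE} with $\eta A$ and $\eta F$ in place of $A$ and $F$, and $\|u_\eta\|_{\gamma,s}\leq R$. The corresponding map $\Gamma_\eta$ is given by \eqref{formula} with $\eta B$, $\eta\mathcal R_2$ and $\eta F$. Since $|B|\lesssim\Lambda$,
$$
|e^{-\eta tB}-e^{-tB}|\lesssim(1-\eta)\,t\Lambda\,e^{-ct\Lambda/2}\lesssim(1-\eta)\,e^{-ct\Lambda/4}.
$$
The estimates in Proposition \ref{lin} used $e^{-tB}$ only through \eqref{decay}. So each operator in \eqref{formula} changes by $O(1-\eta)$ in norm; for the inverse, use the resolvent identity. Hence the first term on the right of
$$
u_\eta-u=(\Gamma_\eta u_\eta-\Gamma u_\eta)+(\Gamma u_\eta-\Gamma u)
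$$
is $O(1-\eta)$ in $E^{\gamma,s}\cap E^{\infty,s_0}$. As $\Gamma$ is a contraction, $u_\eta-u=O(1-\eta)$ in $E^{\gamma,s}$, and then also in $E^{\infty,s_0}$. Thus $\|u(\eta t)-u(t)\|_{M^{s_0}_{p,q}}\lesssim1-\eta$ uniformly in $t$, which proves the first claim.

The iterates $\Gamma^j0$ converge to $u$ in $E^{\infty,s_0}$, and each depends continuously on $u_0$ in that norm. The conditions on the exponents remain true when $(p,q)$ is replaced by $(1,1)$. So for $u_0\in\mathscr S$, the iterates lie in $C([0,T];M^{s_0}_{1,1})\subset C([0,T];M^{s_0}_{p,q})$. The second claim follows by taking uniform limits. $\hfill\Box$

\begin{prop}
At every endpoint there is $u_0\in M^{s_0}_{p,q}$ such that $S(t)u_0$ does not tend to $u_0$ in $M^{s_0}_{p,q}$ as $t\to0$.
\end{prop}
{\bf Proof.} If $q=\infty$, let $\widehat u_0=\langle\xi\rangle^{-s_0}$. Then $\langle n\rangle^{s_0}\|\Box_nu_0\|_p\sim1$. For each $t\in(0,1]$, however, \eqref{smoothing} shows that $\langle n\rangle^{s_0}\|\Box_nS(t)u_0\|_p\to0$ as $|n|\to\infty$.

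If $p=\infty$ in Case I, let $u_0=1$, as Nicola \cite[Section 5]{Ni} does for the symbol $|x|^2$. For $u(t)=S(t)u_0$ we have $Vu=e^{-tB}Vu_0-\mathscr A\mathcal R_1Vu$. So for $t>0$,
$$
|\Box_0u(t,x)|\lesssim e^{-ct\Lambda(x,0)}+\Lambda(x,0)^{\theta-1}\to0\quad\text{as }|x|\to\infty,
$$
whereas $\Box_0u_0=1$. $\hfill\Box$\\

These data can be scaled to be arbitrarily small. The failure is not confined to $F=0$: in Proposition \ref{lwp}, \eqref{estimate} gives $\|u(t)-S(t)u_0\|_{M^{s_0}_{p,q}}\lesssim t^{\min(\delta,1/\beta')}$, so the same data are counterexamples for every $F$.

\end{document}
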